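\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\oo}{\mathcal{O}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\st}{\mathrm{s}}
\newcommand{\lHom}{\mathcal{H}om}
\newcommand{\lEnd}{\mathcal{E}nd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
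\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\codim}{codim}

\title{Segre stratifications of arbitrary rank\\ over the projective plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Stable sheaves, Segre stratifications, Lange's conjecture, exceptional bundles, Hecke modifications}
\subjclass[2020]{Primary 14D20, 14F06; Secondary 14J60}

\begin{document}
\begin{abstract}
Goller and Lin proved that over the projective plane the refined Segre strata defined by line bundles are irreducible, of the expected dimension, and nested. We treat subsheaves of every rank. Each component of each refined stratum is swept out by general extensions, and the locus with prioritary subsheaf and quotient is irreducible. The unrefined strata of every rank are nested, and all admissible Segre invariants occur when the discriminant is at least $2$. We extend the theorem of Goller and Lin to all exceptional bundles of at most half the rank, and we prove that every refined stratum of rank one is irreducible. In each higher rank, a refined stratum can have arbitrarily many components.
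\end{abstract}
\maketitle

\section{Introduction}

One measures how stable a sheaf $E$ is by means of exact sequences
\begin{equation}\label{eq:ext}
0\to F\to E\to G\to 0
\end{equation}
in which $F$ is as large as its rank allows. The invariants of $F$ stratify the moduli space of $E$, and this raises two questions:
\begin{itemize}
\item What are the components of a stratum, and what is \eqref{eq:ext} at their general points?
\item Which strata occur, and which lie in the closure of a given one?
\end{itemize}
Over curves of genus at least $2$, the questions go back to Lange \cite{Lan}. There the strata are non-empty, irreducible, of the expected dimension, and nested \cite{RT}. This paper concerns the projective plane.

The ground field is $\bC$, and all sheaves are coherent. Our notation is collected in Table \ref{tab}.

\begin{table}[h]
\centering
\begin{tabular}{cl}
$e,f,g$ & classes of $E,F,G$ in $K(\bP^2)$, so that $g=e-f$\\
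$r,\ r'$ & ranks of $e$ and $f$, with $0<r'<r$\\
$\mu,\ \Delta$ & slope $c_1/r$ and discriminant $\mu^2/2-\mathrm{ch}_2/r$\\
$P(x)$ & $(x+1)(x+2)/2$\\
$M(e),\ M^\st(e)$ & moduli spaces of semistable and of stable sheaves\\
$\cT(f)$ & stack of torsion-free sheaves of class $f$\\
$\epsilon(\cA)$ & $\dim\cA+\chi(f,f)$, for an irreducible component $\cA$ of $\cT(f)$
\end{tabular}
\caption{Notation}\label{tab}
\end{table}

The \emph{Segre invariant} $S_{r'}(E)$ is the minimum of $r'c_1(E)-rc_1(F)$ over subsheaves $F$ of rank $r'$. Its level sets in $M(e)$ are the \emph{Segre strata} $Z(r',s)$, and we write $s_e$ for its general value. Following Goller and Lin \cite{GL}, a \emph{Segre subsheaf} has maximal degree for its rank and, subject to this, minimal discriminant. The \emph{refined stratum} $Z(f)$ consists of the sheaves with a Segre subsheaf of class $f$. For a rigid bundle $F$, the \emph{$F$-Segre stratum} consists of those with a Segre subsheaf isomorphic to $F$. In these definitions a point of $M(e)$ is represented by its polystable sheaf. A superscript $\st$ denotes intersection with $M^\st(e)$.

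Bundles of rank $2$ were studied in \cite{RTZ}. For arbitrary $r$, the main theorem of \cite{GL} says that if $k<\mu(e)$ and $\chi(e(-k))\le0$, then the $\oo(k)$-Segre stratum is non-empty and irreducible of codimension $1-\chi(e(-k))$. Its general member is a general extension, and these strata are nested. The open stratum is given by the theorem of G\"ottsche and Hirschowitz \cite{GH}.

Our main result places no restriction on the subsheaf. Recall that a torsion-free sheaf $F$ is \emph{prioritary} if $\Ext^2(F,F(-1))=0$. Every semistable sheaf is prioritary.

\begin{thm}\label{thm:main}
Let $M(e)$ have positive dimension, and let $f$ be any class of rank $0<r'<r$.
\begin{enumerate}[(a)]
\item The locus in $Z^\st(f)$ of sheaves having a Segre subsheaf $F$ with $F$ and $G$ prioritary is empty or irreducible. Its general member is a general extension of general prioritary sheaves, and its codimension in $M(e)$ is $\ext^1(F,G)$.
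\item For each irreducible component $Z$ of $Z^\st(f)$, there are irreducible components $\cA\subset\cT(f)$ and $\cB\subset\cT(g)$ such that $Z$ is the closure of the set of general extensions \eqref{eq:ext} with $(F,G)$ general in $\cA\times\cB$. Such a pair satisfies $\Hom(F,G(-1))=0$, and if one of $F,G$ is not prioritary, then the other is slope-semistable. Moreover,
\[
\codim Z=q-\chi(f,g)-\epsilon(\cA)-\epsilon(\cB),\qquad\text{where } 0\le q\le\hom(F,G).
\]
\item If $s\le s_e$ and $s\equiv s_e\pmod r$, then the closure of $Z^\st(r',s)$ in $M^\st(e)$ is $\bigcup_{s'\le s}Z^\st(r',s')$.
\item If $\Delta(e)\ge2$, then $Z^\st(r',s)$ is non-empty for every positive $s$ as in (c).
\end{enumerate}
\end{thm}

The codimension in (a) equals $\max\{0,-\chi(f,g)\}$ whenever $\Hom(F,G)$ or $\Ext^1(F,G)$ vanishes. These groups are studied in \cite{CHK}. Part (d) is false without some hypothesis on $e$ (Remark \ref{rem:empty}).

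The proof has three steps.
\begin{enumerate}[Step 1:]
\item We show that $\Hom(F,G(-1))=0$ at the general point of every component of the space of subsheaves of maximal degree (Proposition \ref{prop:vanishing}). This gives (a) and (b).
\item We show that Hecke modifications along lines move a sheaf out of any non-open stratum, while raising the Segre invariant by at most $r$. This gives (c).
\item We construct a stable extension with the least positive Segre invariant. Together with Step 2, this gives (d).
\end{enumerate}

The central point is Step 1. Goller and Lin control the quotient $G$ by Bridgeland wall-crossing. We instead compare two bounds on the amount by which the tangent space of a flag scheme exceeds its dimension. For a certain torsion-free sheaf $\cN$, obstruction theory gives the upper bound $h^0(\cN(-3))$, and maximality of $F$ gives the lower bound $h^0(\cN(-1))$. Both numbers must then be zero. The lower bound adapts a finiteness argument of Mukai and Sakai for curves \cite{MS}. Step 2 is modelled on the use of elementary transformations over curves in \cite{BL,RT}. In Step 3 we restrict to an elliptic curve, an idea used by Raha \cite{Rah} and Wang \cite{Wang}.

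For exceptional bundles, every assertion of the theorem of Goller and Lin about the non-open strata persists. Their theorem for $r\ge2$ and $\chi(e(-k))\le 0$ is the case $F=\oo(k)$ of the following.

\begin{thm}\label{thm:exc}
Let $M(e)$ have positive dimension. Let $F$ be an exceptional bundle with $2r(F)\le r$, $\mu(F)<\mu(e)$, and $\chi(F,e)\le1$. Then the $F$-Segre stratum in $M(e)$ is non-empty and irreducible of codimension $1-\chi(F,e)$. Its closure contains the $F(j)$-Segre stratum for $0\le j<\mu(e)-\mu(F)$. Its general member is slope-stable and is a general extension \eqref{eq:ext} with $G$ a general stable sheaf.
\end{thm}

We also determine the ranks in which all refined strata are irreducible.
\begin{itemize}
\item Every non-empty refined stratum with $r'=1$ is irreducible, and so is the stable part of the $F$-Segre stratum for any rigid $F$ (Corollary \ref{cor:irr}). For twisted ideal sheaves, \cite[Prop.~6.3]{GL} gives one component and allows for others.
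\item For any $2\le r'<r$, there are refined strata with components of arbitrarily many different dimensions (Theorem \ref{thm:red}). They come from the non-prioritary components of $\cT(f)$, which were described in rank $2$ by Str\o mme \cite{Str} and Walter \cite{Wal95}.
\end{itemize}
We do not decide, for arbitrary $e$ and $f$, which pairs $(\cA,\cB)$ occur in Theorem \ref{thm:main}(b).

In \S\ref{sec:ext} we discuss deformations of flags and stability of extensions. Step 1 occupies \S\ref{sec:comp} and Step 2 occupies \S\ref{sec:hecke}. In \S\ref{sec:final} we carry out Step 3, prove Theorem \ref{thm:exc}, and construct the reducible strata.

\section{Extensions and flags over $\bP^2$}\label{sec:ext}

This section fixes the known results we use and proves a stability criterion for extensions.

\subsection{General sheaves}

Riemann--Roch reads
\begin{equation}\label{eq:rr}
\chi(A,B)=r(A)r(B)\bigl(P(\mu(B)-\mu(A))-\Delta(A)-\Delta(B)\bigr).
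\end{equation}
Note that $P(-x)=P(x-3)$. A bundle on a line is \emph{balanced} if the degrees of its summands differ by at most $1$. A family is \emph{complete} if its base is smooth and its Kodaira--Spencer maps are surjective. We use the following facts.

\begin{enumerate}[(F1)]
\item The prioritary sheaves of class $f$, if any exist, form a smooth irreducible open substack of $\cT(f)$ of dimension $-\chi(f,f)$. Its general member is balanced on a general line, and is locally free if the rank is at least $2$ \cite{HiL,Wal98}. Slope-semistable sheaves are prioritary and have $\Delta\ge0$.
\item The Dr\'ezet--Le Potier function $\delta(\mu)$ is the supremum of the numbers
\[
P(-\min\{1,|\mu-\mu(F)|\})-\Delta(F)
\]
over all exceptional bundles $F$. Thus $\delta\le1$ and $\delta$ is $\frac32$-Lipschitz. An exceptional bundle $F$ is slope-stable, with $\Delta(F)<\frac12$ and $\delta(\mu(F))=1-\Delta(F)$. If $\Delta(g)\ge\delta(\mu(g))$, then $M(g)$ has positive dimension and its general member is slope-stable \cite{DLP}.
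\item If $F$ is exceptional and $G$ is a general stable bundle, then $F^*\otimes G$ has at most one non-zero cohomology group \cite[Thm.~1.6]{CHK}.
\item Over the open stack of pairs of sheaves with $\Ext^2(G,F)=0$, the stack of extensions \eqref{eq:ext} is the vector bundle stack of $R\Hom(G,F)[1]$. It is therefore smooth over this base, with irreducible fibers of dimension $-\chi(g,f)$.
\end{enumerate}

All Harder--Narasimhan (HN) filtrations are taken with respect to slope, and their factors are listed by decreasing slope. By (F1) and repeated use of (F4), the sheaves in $\cT(f)$ with HN factors of classes $f_1,\dots,f_k$ form an irreducible substack of dimension
\begin{equation}\label{eq:hn}
-\chi(f,f)+\sum_{i<j}\chi(f_i,f_j).
\end{equation}
This formula computes $\epsilon(\cA)$ from the HN factors of a general member of $\cA$.

The next lemma is a standard degeneration.

\begin{lem}\label{lem:points}
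Let $V_0=\bigoplus I_{W_i}(a_i)$ and $B_0=\bigoplus I_{W'_j}(b_j)$, where the $W_i$ and $W'_j$ are disjoint sets of general points, the $a_i$ differ by at most $1$, and so do the $b_j$. Let $(V,B)$ be a general pair of prioritary sheaves of the same classes.
\begin{enumerate}[(a)]
\item If $|W_i|+|W'_j|\ge h^0(\oo(a_i+b_j))$ for all $i,j$, then $H^0(V\otimes B)=0$.
\item If $|W_i|+|W'_j|<h^0(\oo(a_i+b_j))$ for all $i,j$, then $V\otimes B$ is generically globally generated.
\end{enumerate}
\end{lem}

\begin{proof}
The sheaves $V_0$ and $B_0$ are prioritary. Their singularities are disjoint, so a deformation of the pair gives a flat deformation of $V_0\otimes B_0=\bigoplus I_{W_i\cup W'_j}(a_i+b_j)$. In (a) this sheaf has no sections. In (b) it is generically globally generated and has $H^1=0$, so its sections deform. Now apply (F1).
\end{proof}

\subsection{Deformations of flags}

A \emph{flag} is a filtration $0=E_0\subset\dots\subset E_n=E$ whose pieces $\gr_i=E_i/E_{i-1}$ are non-zero and torsion-free. Its \emph{type} is the list of their classes. Choose a finite filtered locally free resolution $K^\bullet$ of $E$ that induces locally free resolutions of the pieces. Set $\fg=\lHom(K^\bullet,K^\bullet)$. Let $\fp\subset\fg$ consist of the maps preserving the filtration, let $\fn\subset\fp$ consist of those vanishing on the associated graded, and let $\fq=\fg/\fp$. We write $H^i$ for hypercohomology.

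The complexes $\fn$, $\fp$, and $\fq$ are iterated extensions of the $R\lHom(\gr_i,\gr_j)$ with $i>j$, $i\ge j$, and $i<j$, respectively. Hence $\cN=\mathcal H^0(\fq)$ is a torsion-free sheaf containing each $\lHom(\gr_i,\gr_{i+1})$, and $H^0(\fq(m))=H^0(\cN(m))$ for all $m$. The trace pairing makes $\fq$ dual to $\fn$, so Serre duality gives
\begin{equation}\label{eq:serre}
H^2(\fn)\cong H^0(\cN(-3))^*.
\end{equation}

Let $\varpi\colon Q\to M(e)$ be the usual GIT presentation by an open subset of a Quot scheme. The variety $Q$ is smooth and irreducible, and it carries a complete family containing every semistable sheaf of class $e$. Let $D\to Q$ be the relative scheme of flags of a fixed type, and let $y\in D$ lie over $z\in Q$. The groups $H^i(\fp)$ and $H^i(\fq)$ are the groups $\Ext^i_-$ and $\Ext^i_+$ of \cite[\S1]{DLP} and \cite[App.~2.A]{HL}. By these references, $H^1(\fp)$ classifies first-order deformations of the flagged sheaf, there is an exact sequence
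\begin{equation}\label{eq:tangent}
0\to H^0(\fq)\to T_yD\to T_zQ\to H^1(\fq)
\end{equation}
whose last map is the composite $T_zQ\twoheadrightarrow H^1(\fg)\to H^1(\fq)$, and $\dim_yD\ge\dim Q+h^0(\fq)-h^1(\fq)$.

\begin{lem}\label{lem:flag}
Let $y\in D$, and write $\chi(\fq)=\sum_{i<j}\chi(\gr_i,\gr_j)$.
\begin{enumerate}[(a)]
\item We have $\dim_yD\ge\dim Q+\chi(\fq)$ and $\dim T_yD=\dim Q+\chi(\fq)+h^2(\fp)$.
\item If $H^2(\fp)=H^2(\fn)=0$, then $D$ is smooth at $y$, and the tuples $(\gr_i)_i$ form a complete family near $y$. If moreover $y$ is general in its component, then the image of that component has codimension $h^1(\fq)$ in $Q$.
\end{enumerate}
\end{lem}

\begin{proof}
Semistability gives $H^2(\fg)=0$. Thus $H^2(\fq)=0$, and the last map of \eqref{eq:tangent} has cokernel $H^2(\fp)$. This proves (a) and the smoothness in (b). The map $T_yD\to H^1(\fp)$ is onto because $Q$ is complete, and $H^1(\fp)\to\bigoplus\Ext^1(\gr_i,\gr_i)$ is onto when $H^2(\fn)=0$. The last assertion follows from \eqref{eq:tangent} and generic smoothness.
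\end{proof}

\subsection{Stability of extensions}

The following lemma is a variant of results in \cite[\S6]{Rah} and \cite[\S3]{Wang}.

\begin{lem}\label{lem:stable}
Let $F$ and $G$ be general slope-stable sheaves with $\mu(F)<\mu(G)$ and $\Hom(F,G)=0$. Then a general extension \eqref{eq:ext} is slope-stable and is balanced on a general line.
\end{lem}

\begin{proof}
Since $\Ext^2(G,F)=\Hom(F,G(-3))^*=0$, the extensions form a smooth irreducible stack by (F4). Consider the flag $F\subset E$ and a general line $L$. We have $H^2(\fp(-1))=0$. Also $H^1(\fq|_L)=0$, because $F|_L$ and $G|_L$ are balanced and $\mu(F)<\mu(G)$. So $H^1(\fp)\to H^1(\fp|_L)\to H^1(\fg|_L)$ is onto, and the general $E|_L$ is balanced.

Let $C$ be a general cubic, and let $\fp_0$ be the kernel of the two traces $\fp\to\oo^2$. As $F$ and $G$ are simple and $\Hom(F,G)=0$, Serre duality gives $H^2(\fp_0(-3))=0$. Hence $H^1(\fp_0)\to H^1(\fp_0|_C)$ is onto. For a general extension, the bundles $F|_C$ and $G|_C$ are therefore semistable, and the class $\xi$ of $E|_C$ in the non-zero space $\Ext^1(G|_C,F|_C)$ is non-zero. In the sequence
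\[
0\to\oo_C\to\mathfrak{sl}(E|_C)/\fp_0|_C\to\lHom(F,G)|_C\to0,
\]
the last term has no $H^1$. The connecting map to $H^1(\oo_C)$ is a non-zero multiple of the Serre pairing with $\xi$, so it is onto. Thus the middle term has no $H^1$, and $H^1(\fp_0)\to H^1(\mathfrak{sl}(E|_C))$ is onto.

It follows that $E|_C$ is general among bundles with its rank and determinant. By \cite{Ati}, it is a direct sum of distinct stable bundles of equal slope, whose determinants are general subject to their product. No proper non-empty partial sum has determinant of the form $\oo_C(k)$. A proper non-zero saturated subsheaf of $E$ of slope at least $\mu(E)$ would restrict to such a partial sum, so none exists.
\end{proof}

\section{Subsheaves of arbitrary rank: irreducible components}\label{sec:comp}

In this section we carry out Step 1 and prove parts (a) and (b) of Theorem \ref{thm:main}.

\subsection{Subsheaves of maximal degree}

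Say that a subsheaf of rank $r'$ \emph{beats} $f$ if it has larger degree, or the same degree and smaller discriminant. By Grothendieck's lemma \cite[Lem.~1.7.9]{HL}, the saturated subsheaves of members of $Q$ that beat $f$ have finitely many classes. Relative Quot schemes are proper, so the locus $Q_f\subset Q$ where some subsheaf beats $f$ is closed. So is the locus where some subsheaf of rank $r'$ has degree greater than $c_1(f)$.

Let $R(f)\to Q$ parametrize the saturated subsheaves $F\subset E$ of class $f$ whose degree is maximal among subsheaves of $E$ of rank $r'$. It is open in a relative Quot scheme. The closed invariant set $Q_f$ meets a fiber of $\varpi$ exactly when it contains the polystable orbit. Hence $Z(f)$ is the image of the open subset of $R(f)$ lying over $M(e)\setminus\varpi(Q_f)$.

\begin{lem}\label{lem:finite}
Let $E$ be torsion-free, and locally free along a line $L$. Consider the saturated subsheaves $F$ of rank $r'$ and maximal degree such that $E/F$ is locally free along $L$. Only finitely many of them have a given restriction $F|_L\subset E|_L$.
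\end{lem}

\begin{proof}
Let $d$ be the maximal degree and $V=(\Lambda^{r'}E)^{**}(-d)$. Let $\Sigma\subset\bP H^0(V)$ be the closed set of sections that are decomposable at the generic point. Each $F$ is determined by its Pl\"ucker section, which lies in $\Sigma$. A member of $\Sigma$ vanishing on $L$ would define a subsheaf of degree greater than $d$. So restriction is a morphism $\Sigma\to\bP H^0(V|_L)$. It pulls $\oo(1)$ back to $\oo(1)$, hence is finite.
\end{proof}

\begin{defn}
A flag with a marked term $F=E_m$ is \emph{adapted} if $F\subset E$ is a point of $R(f)$ and $\mu_{\min}(\gr_i)>\mu_{\max}(\gr_{i+1})$ for all $i\ne m$.
\end{defn}

This is an open condition. The other terms of an adapted flag come from the HN filtrations of $F$ and $G$, so an adapted flag of given type is determined by $F\subset E$. The \emph{full flag} of $F\subset E$ is the one that uses all terms of both HN filtrations.

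\begin{prop}\label{prop:key}
Let $Y$ be an irreducible component of the scheme $D$ of adapted flags of some type, and let $y\in Y$ be general. If $\Ext^2(\gr_i,\gr_i)=0$ at $y$ for all $i$, then
\[
H^0(\cN(-1))=0\qquad\text{and}\qquad H^2(\fp)=H^2(\fn)=0.
\]
\end{prop}

\begin{proof}
Give $Y$ its reduced structure. Fix a line $L=\{\ell=0\}$ along which the pieces of some flag in $Y$ are locally free. On the open set where this holds, restriction to $L$ defines a $Q$-morphism $\rho$ from $D$ to the relative scheme of flags in the sheaves $E|_L$. By Lemma \ref{lem:finite}, $\rho$ has finite fibers. In characteristic zero, $d\rho$ is therefore injective on $T_yY$ for general $y$.

On the subspace $H^0(\cN)\subset T_yD$, the map $d\rho$ is restriction to $L$, so it kills $\ell\cdot H^0(\cN(-1))$. This space thus meets $T_yY$ trivially. We obtain
\[
h^0(\cN(-1))\le\dim T_yD-\dim Y\le h^2(\fp)\le h^2(\fn)=h^0(\cN(-3)).
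\]
The second inequality is Lemma \ref{lem:flag}(a), the third comes from $H^2(\fp/\fn)=0$, and the equality is \eqref{eq:serre}. A non-zero section of the torsion-free sheaf $\cN(-1)$ does not vanish on a general conic, and so would force $h^0(\cN(-3))<h^0(\cN(-1))$. Hence all the numbers in the display are zero.
\end{proof}

\subsection{A vanishing result}

Proposition \ref{prop:key} concerns adjacent pieces of a flag. The next lemma lets us pass to the remaining ones.

\begin{lem}\label{lem:gen}
Let $(A,B)$ be a general pair of slope-semistable sheaves with $d=\mu(B)-\mu(A)\ge3$ and $\Delta(A)+\Delta(B)\le P(-d)+1$. Then $\lHom(A,B)$ is generically globally generated.
\end{lem}

\begin{proof}
If $A$ has rank $1$, replace it by $A^{**}$, which does not increase $\Delta(A)$. So we may assume that $A$ is locally free. Write $\mu(A^*)=a+\alpha$ and $\mu(B)=b+\beta$, with $a,b$ integers and $\alpha,\beta\in[0,1)$. Then $n=a+b>d-2$, so $n\ge2$.

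Represent the classes of $A^*$ and $B$ as in Lemma \ref{lem:points}, with $a_i\in\{a,a+1\}$, $b_j\in\{b,b+1\}$, and the points spread as evenly as possible. The average numbers of points per summand are
\[
m=\Delta(A)+\tfrac12\alpha(1-\alpha),\qquad m'=\Delta(B)+\tfrac12\beta(1-\beta).
\]
Therefore
\[
m+m'\le1+P(n-3+\alpha+\beta)+\tfrac12\alpha(1-\alpha)+\tfrac12\beta(1-\beta).
\]
The right side is affine in each of $\alpha$ and $\beta$. Its maximum on the unit square is thus attained at a corner, and equals $1+P(n-1)=P(n)-n$. Hence $|W_i|+|W'_j|<m+m'+2\le P(n)$, and Lemma \ref{lem:points}(b) applies.
\end{proof}

\begin{prop}\label{prop:vanishing}
Let $F\subset E$ be a general point of an irreducible component $Y$ of $R(f)$. Then $\Hom(F,G(-1))=0$. Moreover, if $A,B$ are consecutive HN factors of $F$, or of $G$, then
\begin{equation}\label{eq:consec}
\Delta(A)+\Delta(B)\le P(\mu(B)-\mu(A)).
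\end{equation}
\end{prop}

\begin{proof}
Let $F_1,\dots,F_k$ and $G_1,\dots,G_l$ be the HN factors. Their classes are constant on a dense subset $U\subset Y$ that is open in $R(f)$. Consider any type obtained from the full flag by omitting terms other than $F$. The scheme of adapted flags of this type maps injectively to $R(f)$, with image containing $U$. So one of its components dominates $Y$, and Lemma \ref{lem:flag}(a) gives
\begin{equation}\label{eq:dimY}
\dim Y\ge\dim Q+\chi(\fq).
\end{equation}

Proposition \ref{prop:key} applies to the full flag. For this flag \eqref{eq:dimY} is then an equality, and $(F_1,\dots,G_l)$ is a general tuple of slope-semistable sheaves by Lemma \ref{lem:flag}(b). Omitting the term between $A$ and $B$ subtracts $\chi(A,B)$ from $\chi(\fq)$. So \eqref{eq:dimY} gives $\chi(A,B)\ge0$, which is \eqref{eq:consec}.

Suppose $d=\mu(F_i)-\mu(F_k)\ge3$. We claim that $\Delta(F_i)+\Delta(F_k)\le P(-d)+1$. For $i=k-1$ this follows from \eqref{eq:consec}. Otherwise \eqref{eq:consec} bounds the sum by $P(-u)+P(-v)$, where $u,v\ge0$ and $u+v\le d$. By convexity, this is at most $P(-d)+1$. Lemma \ref{lem:gen} now shows that $\lHom(F_k,F_i)$ is generically globally generated. In the same way, so is $\lHom(G_j,G_1)$ whenever $\mu(G_1)-\mu(G_j)\ge3$.

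Let $F^\flat$ be the quotient of $F$ formed by the factors of slope less than $\mu(F_k)+3$. Let $G^\sharp$ be the subsheaf of $G$ formed by the factors of slope greater than $\mu(G_1)-3$. Serre duality gives $\Ext^2(F^\flat,F^\flat)=\Ext^2(G^\sharp,G^\sharp)=0$. Apply Proposition \ref{prop:key} to the adapted flag whose pieces are $F^\flat$, $G^\sharp$, and the remaining HN factors. As $F^\flat$ and $G^\sharp$ are adjacent,
\[
\Hom(F^\flat,G^\sharp(-1))=0.
\]
By the previous paragraph, each remaining $F_i$ receives a generically surjective map from a sum of copies of $F^\flat$, and each remaining $G_j$ embeds in a sum of copies of $G^\sharp$. Hence $\Hom(A,B(-1))=0$ for every piece $A$ of $F$ and every piece $B$ of $G$ in this flag. It follows that $\Hom(F,G(-1))=0$.
\end{proof}

\subsection{Components of the refined strata}

\begin{cor}\label{cor:comp}
For each component $Y$ of $R(f)$, the map $(F\subset E)\mapsto(F,G)$ sends $Y$ dominantly to a component $\cA\times\cB$ of $\cT(f)\times\cT(g)$. The general point of $Y$ is a general extension, the pair $(\cA,\cB)$ determines $Y$, and
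\[
\dim Y=\dim Q+\chi(f,g)+\epsilon(\cA)+\epsilon(\cB).
\]
If the general $F$ and $G$ are prioritary, then the image of $Y$ has codimension $\ext^1(F,G)$ in $Q$.
\end{cor}

\begin{proof}
By Proposition \ref{prop:vanishing}, the group $\Ext^2(G,F)=\Hom(F,G(-3))^*$ vanishes on a dense open subset of $R(f)$. Since $R(f)$ is a torsor under a general linear group over an open substack of the stack of extensions, the first assertions follow from (F4). The last is Lemma \ref{lem:flag}(b) for the flag $F\subset E$.
\end{proof}

\begin{lem}\label{lem:one}
Let $F\subset E$ be general in a component of $R(f)$. If $F$ is not prioritary, then $G$ is slope-semistable. If $G$ is not prioritary, then $F$ is slope-semistable and $\Delta(F^{**})\ge2$.
\end{lem}

\begin{proof}
With the notation above, $\mu(F_i)\le\mu(e)\le\mu(G_j)$ for all $i,j$. Put $x=\mu(e)-\mu(F_k)$ and $y=\mu(G_1)-\mu(e)$. We have $\Hom(F_k^{**},G_1(-1))=0$ by Proposition \ref{prop:vanishing}, and the corresponding $\Ext^2$ vanishes for slope reasons. So \eqref{eq:rr} gives
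\[
\Delta(F_k^{**})+\Delta(G_1)\ge P(x+y-1).
\]
Suppose $G$ is not prioritary, that is, $\Hom(G,G(-2))\ne0$. Then $l\ge2$ and $y\ge2$, and \eqref{eq:consec} gives $\Delta(G_1)\le\max\{1,P(-y)\}\le P(y-1)-2$. Since $P(x+y-1)\ge P(x)+P(y-1)-1$, we get
\[
\Delta(F_k)\ge\Delta(F_k^{**})\ge P(x)+1\ge2.
\]
If $k\ge2$, then \eqref{eq:consec} would give $\Delta(F_k)\le P(x)$. So $k=1$. The same computation with the roles of $F_k$ and $G_1$ exchanged proves the other statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, parts (a) and (b)]
The stratum $Z^\st(f)$ is the image of an open subset of $R(f)$, and so is the locus in (a). Over $M^\st(e)$, codimensions may be computed in $Q$. Part (a) follows from Corollary \ref{cor:comp} and (F1). Part (b) follows from Corollary \ref{cor:comp}, Proposition \ref{prop:vanishing}, and Lemma \ref{lem:one}. The number $q$ is the dimension of a general fiber of $Y$ over its image in $Q$, and it is at most $\hom(F,G)$ by \eqref{eq:tangent}.
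\end{proof}

\begin{cor}\label{cor:irr}
If $r'=1$, then $Z(f)\subset M(e)$ is empty or irreducible. If $F$ is a rigid bundle, then the open subset of $R(f)$ where the subsheaf is isomorphic to $F$ is empty or irreducible, and hence so is the stable part of the $F$-Segre stratum.
\end{cor}

\begin{proof}
In both cases there is only one choice for $\cA$. In the first, $\Delta(F^{**})=0$. In the second, $\chi(F,F)>0$, so $\Delta(F)<\frac12$. By Lemma \ref{lem:one}, $\cB$ is the prioritary component. Now apply Corollary \ref{cor:comp}.
\end{proof}

The following lemma will be needed for Theorem \ref{thm:exc}.

\begin{lem}\label{lem:small}
Let $Y$ be a component of $R(f)$. Suppose its image in $Q$ has codimension $c<\min\{r',r-r'\}$ and contains a sheaf that is balanced on a general line. Then $F$ and $G$ are prioritary at the general point of $Y$.
\end{lem}

\begin{proof}
Take the full flag at a general point. By Proposition \ref{prop:key} and Lemma \ref{lem:flag}(b), $h^1(\fq)=c$. So for a general line $L$, the image of $H^0(\fq(1))$ in $H^0(\fq(1)|_L)$ has codimension at most $c$. The bundle $\fq(1)|_L$ is globally generated, being a quotient of $\lEnd(E)(1)|_L$, and it surjects onto $\lHom(F,G(1))|_L$. Hence $\Hom(F,G(1))$ spans a subspace of codimension at most $c$ in the general fiber of $\lHom(F,G(1))$.

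Since $\Hom(F,G(-1))=0$, this subspace is killed by composition with any map $G\to G(-2)$ or $F(2)\to F$. A non-zero map of the first kind would force $c\ge r'$, and one of the second kind would force $c\ge r-r'$.
\end{proof}

\section{Subsheaves of arbitrary rank: Hecke modifications}\label{sec:hecke}

Here we carry out Step 2. This section does not use the results of \S\ref{sec:comp}.

\subsection{Hecke families}

Let $T$ be a line bundle on a line $L$, and let $\pi\colon E\to T$ be a surjection with kernel $E^-$. The associated \emph{Hecke family} consists of the extensions $E_\xi$ given by the classes $\xi\in\Ext^1(T,E^-)$. It contains $E$. For $F\subset E$, the subsheaf $F\cap E^-$ of $E_\xi$ has degree at least $c_1(F)-1$. So for torsion-free $E_\xi$,
\begin{equation}\label{eq:hecke}
S_{r'}(E_\xi)\le S_{r'}(E)+r.
\end{equation}
If $E$ is locally free along $L$, the triangle $\fg\to\fg(1)\to\fg(1)|_L$ has a connecting map
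\[
\partial_L\colon H^0(\fg(1)|_L)\to\Ext^1(E,E).
\]

\begin{lem}\label{lem:span}
Suppose $E$ is locally free along $L$ and $E|_L=\bigoplus\oo_L(a_i)$ with $0\le a_i-a_{i+1}\le1$. Then the image of $\partial_L$ is spanned by tangent vectors at $E$ to Hecke families.
\end{lem}

\begin{proof}
Let $u\in H^0(\fg(1)|_L)$ have rank one and square zero. Factor it as $\iota\pi$, with $\pi\colon E\twoheadrightarrow T$ and $\iota\colon T\hookrightarrow E(1)|_L$, so that $\pi\iota=0$. Then $\partial_Lu=\zeta\circ\pi$, where $\zeta\in\Ext^1(T,E)$ is the boundary of $\iota$. The image of $\zeta$ in $\Ext^1(T,T)=\Hom(T,T(1))$ is $\pm\pi\iota=0$. So $\zeta$ comes from a class $\xi'\in\Ext^1(T,E^-)$, and $\partial_Lu$ is the Kodaira--Spencer class of the Hecke family in the direction $\xi'$.

Such elements $u$ span the traceless part of $H^0(\fg(1)|_L)$. Indeed, they include all matrices with a single non-zero entry off the diagonal. For any linear form $t$, they also include the block
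\[
\begin{pmatrix}t&t\\-t&-t\end{pmatrix}\qquad\text{or}\qquad\begin{pmatrix}t&t^2\\-1&-t\end{pmatrix}
\]
on $\oo_L(a_i)\oplus\oo_L(a_{i+1})$, according as $a_i-a_{i+1}$ is $0$ or $1$. Finally, $\partial_L$ kills the scalar matrices, because they extend to $\bP^2$.
\end{proof}

Let $L'$ be a second line along which $E$ is locally free, and let $x=L\cap L'$. By naturality, the composite of $\partial_{L'}$ with restriction to $L$ factors as
\begin{equation}\label{eq:two-lines}
H^0(\fg(1)|_{L'})\to\fg(1)|_x\to H^1(\fg|_L).
\end{equation}
Here the first map is evaluation, and we call its image $V_{L',x}$. The second is the connecting map of $0\to\fg|_L\to\fg(1)|_L\to\fg(1)|_x\to0$, so its kernel is $V_{L,x}$.

\subsection{Nestedness of the Segre strata}

\begin{proof}[Proof of Theorem \ref{thm:main}, part (c)]
Let $M_{\le s}$ be the closed subset of $M^\st(e)$ where $S_{r'}\le s$. Suppose an irreducible component $Z$ of $M_{\le s}$, with its reduced structure, lies in $M_{\le s-r}$. We show that $Z=M^\st(e)$, which contradicts $s-r<s_e$.

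Let $E\in Z$ be general. By \eqref{eq:hecke}, every Hecke family through $E$ stays in $Z$ near $E$. By the Grauert--M\"ulich theorem \cite[Ch.~3]{HL}, a general line $L$ satisfies the hypothesis of Lemma \ref{lem:span}. Therefore
\begin{equation}\label{eq:tangentZ}
\operatorname{im}\partial_L\subset T_EZ\qquad\text{for general }L.
\end{equation}

\emph{Claim 1: $E$ is balanced on a general line.} For general $L$, the splitting type on $L$ is constant on $Z$ near $E$, so $T_EZ\to H^1(\fg|_L)$ is zero. By \eqref{eq:two-lines} and \eqref{eq:tangentZ}, we have $V_{L',x}\subset V_{L,x}$ for general lines $L,L'$ through a general point $x$. Thus $V_{L,x}$ depends only on $x$, and these subspaces define a saturated subsheaf of $\lEnd(E)$. Its restriction to a general line is the sum of the summands of $\lEnd(E)|_L$ of degree at least $-1$. If $E|_L$ were unbalanced, this subsheaf would have positive degree. That is impossible, since $\lEnd(E)$ is slope-semistable of degree zero \cite[Thm.~3.1.4]{HL}.

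\emph{Claim 2: $E$ is locally free.} Suppose that $E^{**}/E$ has length $n>0$ for general $E\in Z$. The Segre invariant depends only on $E^{**}$, so small deformations of the quotient $E^{**}\to E^{**}/E$ keep $E$ in $Z$. The Quot scheme of such quotients is irreducible \cite{EL}, so we may take the quotient to be general. Let $x$ be one of its $n$ support points, $L$ a general line through $x$, and $E\subset E_1\subset E^{**}$ the sheaf with $E_1/E=\bC_x$.

Then $E_1$ is locally free along $L$, and $E_1|_L=\bigoplus\oo_L(a_i)$ is balanced by Claim 1. Let $a_1$ be the largest degree. The general map $E_1\to\bC_x$ factors through a surjection $E_1\to\oo_L(a_1)$. Its kernel $E^-$ is locally free along $L$, and $T=E/E^-=\oo_L(a_1-1)$. We have
\[
\Ext^1(T,E^-)=H^0(E^-(2-a_1)|_L).
\]
The bundle $E^-|_L$ is an extension of $\bigoplus_{i\ge2}\oo_L(a_i)$ by $\oo_L(a_1-1)$. So $E^-(2-a_1)|_L$ is globally generated of rank at least $2$, and a general section $\xi$ vanishes nowhere. Then $E_\xi$ is locally free along $L$, and $E_\xi^{**}/E_\xi$ has length $n-1$. This contradicts the generality of $E$ in $Z$.

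\emph{Claim 3: $H^0(\fg(-3)|_L)=0$ for all but finitely many lines $L$.} Let $Z^\circ$ be a smooth dense open subset of $Z$ on which \eqref{eq:tangentZ} and Claims 1 and 2 hold. Let $E\in Z^\circ$, and let $L$ be any line. A general line $L'$ meets $L$ in a general point $x$, and $V_{L',x}=\fg(1)|_x$ by Claim 1. As $x$ varies, the images of $\fg(1)|_x$ span $H^1(\fg|_L)$, because the dual maps are the evaluations of $H^0(\fg(-2)|_L)$ at $x$. So $T_EZ\to H^1(\fg|_L)$ is onto by \eqref{eq:two-lines} and \eqref{eq:tangentZ}.

Each splitting type that occurs on $L$ thus has codimension $h^1(\fg|_L)$ in $Z^\circ$. If $H^0(\fg(-3)|_L)\ne0$, then $h^1(\fg|_L)\ge2$. Such pairs $(E,L)$ therefore have codimension at least $2$ in $Z^\circ\times(\bP^2)^*$, and the claim follows.

To conclude, let $\eta\in H^1(\fg(-3))=\Ext^1(E,E)^*$ annihilate $T_EZ$. The dual of $\partial_L$ is restriction to $L$, so $\eta|_L=0$ for general $L$. Let $b\colon\widetilde X\to\bP^2$ be the blow-up of a general point and $p\colon\widetilde X\to\bP^1$ its ruling. By Claim 3, $p_*b^*\fg(-3)=0$, and $R^1p_*b^*\fg(-3)$ is a vector bundle with fibers $H^1(\fg(-3)|_L)$. Its space of sections is $H^1(\fg(-3))$. The section $\eta$ vanishes at a general point, so $\eta=0$. Hence $T_EZ=\Ext^1(E,E)$, and $Z=M^\st(e)$.
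\end{proof}

\section{Proof and consequences of the main results}\label{sec:final}

We finish the proof of Theorem \ref{thm:main}, then turn to exceptional bundles and to reducible strata.

\subsection{The smallest Segre invariant}

\begin{proof}[Proof of Theorem \ref{thm:main}, part (d)]
For $r'=1$ this is contained in \cite[Thm.~1.1]{GL}, so let $r'\ge2$. After a twist, $0\le\mu<1$, where $\mu=\mu(e)$. Put $d=\lceil r'\mu\rceil-1$. By (c), it suffices to find a slope-stable sheaf of class $e$ with a subsheaf of rank $r'$ and degree $d$. Both properties pass to subsheaves of finite colength. So it is enough to find such a sheaf with the rank and degree of $e$ and with $\Delta\le2$.

Choose $V_0$ of rank $r'$ and degree $-d$, and $B_0$ of rank $r-r'$ and degree $c_1(e)-d$, as in Lemma \ref{lem:points}.
\begin{itemize}
\item If $\mu>0$, then $0\le d<r'$ and $0<c_1(e)-d\le r-r'$. So $a_i\in\{-1,0\}$ and $b_j\in\{0,1\}$. Put two points on every summand.
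\item If $\mu=0$, then $d=-1$. Each of $V_0$ and $B_0$ has one summand of degree $1$, and the others have degree $0$. Put three points on each summand of degree $1$ and one point on every other summand.
\end{itemize}
In both cases $\Delta(V_0)>1$ and $\Delta(B_0)>1$, so general deformations $V$ and $G$ are slope-stable by (F2). The sheaf $V$ is locally free, and $F=V^*$ satisfies $\Hom(F,G)=0$ by Lemma \ref{lem:points}(a). By Lemma \ref{lem:stable}, a general extension of $G$ by $F$ is slope-stable. Its discriminant is $2-\frac12\mu(1-\mu)$ in the first case and $1+3/r$ in the second. Both are at most $2$, as $r\ge3$.
\end{proof}

\begin{rem}\label{rem:empty}
Let $r=19$, $c_1(e)=8$, and $\chi(e)=23$, and put $A=T_{\bP^2}(-1)$. For any sheaf $V$ we have $\chi(A,V)=2\chi(V)-2r(V)-c_1(V)$, so $\chi(A,e)=0$. Since $A$ computes $\delta$ on the interval $(\sqrt2-1,\frac12]$ \cite{DLP}, we have $\Delta(e)=\delta(\frac8{19})$, and $M(e)$ has positive dimension. However, $Z(12,1)$ is empty. Indeed, a sheaf in it would give a sequence \eqref{eq:ext} with $\mu(F)=\frac5{12}$ and $\mu(G)=\frac37$. These are Farey neighbors of $\frac8{19}$, so $F$ and $G$ would be slope-semistable. Then $\chi(A,F)$ and $\chi(A,G)$ would be odd and non-positive, yet have sum zero.
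\end{rem}

\subsection{$F$-Segre strata for exceptional bundles}

\begin{proof}[Proof of Theorem \ref{thm:exc}]
We have $t=\mu(g)-\mu(F)>0$ and $c=-\chi(f,g)=1-\chi(F,e)\ge0$. By \eqref{eq:rr} and (F2),
\[
\Delta(g)\ge P(t)-\Delta(F)\ge\delta(\mu(F))+\tfrac32t\ge\delta(\mu(g)).
\]
So a general prioritary $G$ is slope-stable. It satisfies $\Hom(F,G)=0$, by (F3) if $r(g)\ge2$ and by Lemma \ref{lem:points}(a) if $r(g)=r'=1$. By Lemma \ref{lem:stable}, a general extension $E$ is slope-stable and balanced on a general line. Since $\hom(F,E)=1$, fact (F4) shows that the closure $Y_F\subset M(e)$ of these extensions has codimension $c$.

\emph{Non-emptiness.} We show that $F$ is a Segre subsheaf of the general extension. First let $c<r'$, and suppose the claim fails. Then there are a class $f'$ that beats $f$ and a component $Y'$ of $R(f')$ such that a dense set of our extensions $E$ lifts to points $F'\subset E$ of $Y'$. At these points $\Hom(F,F')=0$, because $\hom(F,E)=1$ and $F\not\subset F'$. The same then holds at the general point of $Y'$.

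The image of $Y'$ has codimension at most $c$. By Lemma \ref{lem:small} and Corollary \ref{cor:comp}, its general subsheaf $F'$ and quotient are general prioritary sheaves, and
\begin{equation}\label{eq:compare}
\chi(f',e-f')\ge-c=\chi(f,e-f).
\end{equation}
Both $F$ and $F'$ are balanced on a general line, and $\mu(F')\ge\mu(F)$. So $\Ext^2(F,F')=\Hom(F',F(-3))^*=0$. Hence $\chi(f,f')\le0$, which gives $\Delta(f')\ge1-\Delta(f)>\Delta(f)$. As $f'$ beats $f$, it follows that $\mu(f)<\mu(f')\le\mu(e)$. For any class $u$ of rank $r'$,
\[
\chi(u,e-u)=r'\bigl(rP(\mu(e)-\mu(u))-r\Delta(e)-r'-(r-2r')\Delta(u)\bigr).
\]
Since $r\ge2r'$, this is strictly smaller for $u=f'$ than for $u=f$, contradicting \eqref{eq:compare}.

For arbitrary $c$, add $n\ge0$ times the class of a point to $g$ to get a class $g_0$ with $-r'<\chi(f,g_0)\le0$. By the case just treated, $F$ is a Segre subsheaf of a general extension $E_0$ of a general $G_0$ of class $g_0$. Let $E\subset E_0$ be the preimage of a subsheaf of $G_0$ of colength $n$. Then $E$ is slope-stable of class $e$, and $F$ is still a Segre subsheaf. This property is open, so it holds for the general extension.

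\emph{Irreducibility.} By Corollary \ref{cor:irr}, the locus in $R(f)$ where the subsheaf is isomorphic to $F$ is irreducible. Its image contains the $F$-Segre stratum and is dense in $Y_F$. The stratum is therefore a dense subset of $Y_F$, which gives irreducibility and the codimension.

\emph{Nestedness.} The bundles $F(j)$ also satisfy the hypotheses of the theorem, so it suffices to show that $Y_{F(1)}\subset Y_F$. Let $0\to F(1)\to E\to G\to0$ be general, and embed $F$ in $F(1)$ using a general line $L$. Then $G'=E/F$ is an extension of $G$ by $T=F(1)|_L$.

The bundles $F|_L$ and $G|_L$ are balanced, and $\mu(G)>\mu(F)+1$. So there are no non-zero maps from $T$ or $G$ to $T(-2)$ or $G(-2)$. Thus $\Hom(G',G'(-2))=0$, and $\Ext^2(G',G'(-1))=\Ext^2(G',G')=0$. The versal deformation of $G'$ is therefore smooth, and it restricts to a complete family on a general line $L'$. Its general member is then locally free along $L'$. It also has projective dimension at most $1$, as $G'$ does. So it is torsion-free and prioritary.

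Finally, $\Hom(F,T(-3))=\Hom(F,G(-3))=0$, so $\Ext^2(G',F)=0$. By (F4), $E$ is a limit of general extensions of general prioritary sheaves by $F$.
\end{proof}

\begin{rem}
The hypothesis $2r(F)\le r$ cannot be dropped. Let $F=T_{\bP^2}$, $r=3$, and $G=I_W(m)$ with $m\gg0$. If $F$ is a Segre subsheaf, then $\Hom(E,\oo(m-1))=0$. So $\Hom(F,\oo(m-1))$ injects into $\Ext^1(G,\oo(m-1))$, which forces $|W|\ge m^2+O(m)$. The condition $\chi(F,e)\le1$ requires only $|W|\ge m^2/2+O(m)$.
\end{rem}

\subsection{Reducible strata}

\begin{prop}\label{prop:any}
Let $F$ be a vector bundle of rank $r'$. Fix $r>r'$ and an integer $c$ with $\mu_{\max}(F)<c/r$. For every class $e$ of rank $r$, degree $c$, and sufficiently large discriminant, there is a sequence \eqref{eq:ext} in which $E$ and $G$ are slope-stable, $\Hom(F,G)=0$, and $F$ is the only Segre subsheaf of rank $r'$.
\end{prop}

\begin{proof}
Fix a slope-stable bundle $G_0$ of rank $r-r'$ and degree $c-c_1(F)$. Let $\Omega$ be the irreducible variety of triples $(x,\lambda,v)$, where $x\in\bP^2$, $\lambda\colon G_0\twoheadrightarrow\bC_x$, and $v\in\Ext^2(\bC_x,F)\cong F(3)|_x$. Given $n$ pairs $(x_i,\lambda_i)$ with distinct points, let $G=\ker(G_0\to\bigoplus\bC_{x_i})$. This sheaf is slope-stable, and $\Hom(F,G)=0$ if $n$ is large and the pairs are general. There is an exact sequence
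\[
\Ext^1(G,F)\to\bigoplus\Ext^2(\bC_{x_i},F)\to\Ext^2(G_0,F).
\]
So extensions $E$ of $G$ by $F$ give a set of tuples $(x_i,\lambda_i,v_i)$ of codimension at most $\ext^2(G_0,F)$ in $\Omega^n$.

Let $F'\subset E$ be saturated, of degree at least $d_0=\min\{0,c,c_1(F)\}$. Put $A=F'\cap F$ and $B=F'/A\subset G_0$. Suppose that $A\ne F$ and $B\ne0$. Consider the Pl\"ucker sections
\[
\omega_A\in H^0\bigl((\Lambda^{r(A)}F)(-c_1(A))\bigr),\qquad\omega_B\in H^0\bigl((\Lambda^{r(B)}G_0)(-c_1(B))\bigr),
\]
where $\omega_A=1$ if $A=0$. We claim that for every $i$,
\begin{equation}\label{eq:local}
\omega_A(x_i)\wedge v_i=0\qquad\text{or}\qquad\lambda_i\mathbin{\lrcorner}\omega_B(x_i)=0.
\end{equation}
If not, then $A\subset F$ and $B^{**}\subset G_0$ are subbundles at $x_i$, and $\lambda_i\otimes v_i$ has non-zero image in the fiber of $\lHom(B^{**},F/A)$. Let $U$ be the punctured spectrum of the local ring at $x_i$. For a free module $V$, the socle of $H^1(U,V)$ is identified with the fiber of $V$. The class of $E|_U$ is the socle element $\lambda_i\otimes v_i$ of $H^1(U,\lHom(G_0,F))$. Its image in $H^1(U,\lHom(B,F/A))$ is thus non-zero. But $F'/A\subset E/A$ splits this extension, and \eqref{eq:local} follows.

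The degrees of $A$ and $B$ are bounded above, and their sum is at least $d_0$. So $(\omega_A,\omega_B)$ ranges over finitely many vector spaces that do not depend on $n$. Let $N$ bound their dimensions. For each pair, \eqref{eq:local} is a proper closed condition on $\Omega$. The tuples that admit such an $F'$ therefore have codimension at least $n-N$ in $\Omega^n$.

For large $n$, we can thus choose $E$ so that every saturated subsheaf of degree at least $d_0$ lies in $F$ or contains $F$. In particular, $F$ is the only Segre subsheaf of rank $r'$. Since $\mu_{\max}(F)<\mu(E)<\mu_{\min}(G)$, the sheaf $E$ is slope-stable.
\end{proof}

\begin{thm}\label{thm:red}
Let $2\le r'<r$ and $f=r'[\oo]$. For every $N$, there is a class $e$ of rank $r$ such that $Z^\st(f)$ has irreducible components of at least $N$ different dimensions.
\end{thm}

\begin{proof}
For $k\ge1$, let $W$ consist of $k^2$ points. Since $H^2(\oo(2k))=0$, there is a locally free extension $V_k$ of $I_W(-k)$ by $\oo(k)$. The bundle $F_k=V_k\oplus\oo^{r'-2}$ has class $f$. Put $\epsilon_k=\dim_{F_k}\cT(f)+\chi(f,f)$. By \eqref{eq:hn},
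\[
\epsilon_k\ge k^2-3k+1+(r'-2)(2-3k).
\]
So we can choose $N$ values of $k$ for which the $\epsilon_k$ are distinct. Take $e$ such that Proposition \ref{prop:any} applies to all of these $F_k$, and let $E_k\in Z^\st(f)$ be the resulting sheaves.

By (F4), $R(f)$ has local dimension $\dim Q+\chi(f,g)+\epsilon_k$ at $F_k\subset E_k$. The part of $R(f)$ over $Z^\st(f)$ is open in $R(f)$. It is proper over $\varpi^{-1}(Z^\st(f))$, because there every subsheaf of class $f$ is a Segre subsheaf and hence saturated. Its fiber over $E_k$ is one point. So $Z^\st(f)$ has local dimension $\dim M(e)+\chi(f,g)+\epsilon_k$ at $E_k$, and these $N$ numbers are distinct.
\end{proof}

\end{document}
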